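\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Doubly Ruled Surfaces in Lie Groups]{A Short Proof of the Munteanu--Tapp Theorem on Doubly Ruled Surfaces in a Compact Lie Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact Lie group with a bi-invariant metric, we give a short proof of Munteanu and Tapp's characterization of the initial data of doubly ruled parameterized surfaces. Such data determine two Jacobi fields. The integrability condition for this pair of fields factors as a single Lie bracket, and both directions of the theorem follow at once. The argument extends to every Lie group with its canonical torsion-free connection.
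\end{abstract}

\maketitle

\section{Introduction}
The simplest Riemannian submersions from a compact Lie group with a bi-invariant metric are the coset fibrations, whose fibers are totally geodesic. Grove asked for a classification of all Riemannian submersions from such groups~\cite[Problem 5.4]{Gro}. For connected totally geodesic fibers, Ranjan had treated the case in which the group is simple and some fiber contains a maximal torus~\cite{Ran}. Speran\c{c}a's work removing those two hypotheses~\cite{Sp} builds on a theorem of Munteanu and Tapp~\cite{MT} about the following notion, which they introduced:

\begin{definition}\label{D:good}
Let $X,V,\mA$ be tangent vectors at one point of a complete Riemannian manifold. Write $V(s)$ for the Jacobi field along $s\mapsto\exp(sX)$ with initial value $V$, and $X(t)$ for the Jacobi field along $t\mapsto\exp(tV)$ with initial value $X$, both with initial covariant derivative $\mA$. The triple $\{X,V,\mA\}$ is \emph{good} if
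$$\exp(tV(s))=\exp(sX(t))\quad\text{for all }s,t\in\R.$$
\end{definition}

The common value is then a \emph{doubly ruled parameterized surface}: all of its coordinate curves are geodesics. In a Riemannian submersion with totally geodesic fibers, a horizontal vector, a vertical vector and the value of the O'Neill tensor on them always form a good triple~\cite[Proposition 1.4]{MT}. The purpose of this note is to give a simpler proof of the main theorem of~\cite{MT}:

\begin{theorem}[{\cite[Theorem 1.5]{MT}}]\label{classify}
Suppose that $G$ is a compact Lie group with a bi-invariant metric and Lie algebra $\mg$. Given $X,V,\mA\in\mg$, put $B=\frac12[X,V]-\mA$ and $\overline B=\frac12[V,X]-\mA$. Then $\{X,V,\mA\}$ is good if and only if
$$[\ad_X^nB,\ad_V^m\overline B]=0\quad\text{for all integers }n,m\geq0.$$
\end{theorem}

The only earlier proof we know is the original one~\cite[Sections 5--6]{MT}. It diagonalizes $\ad_X^2$, splits bounded Jacobi fields into left- and right-invariant parts, derives a power series for them, and extends the series to unbounded fields. It then applies this series along every ruling of the surface. The resulting coefficients involve all powers of a $t$-dependent operator, and the criterion is extracted from them through two intermediate conditions and an induction.

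The proof below replaces these steps with one identity. If $x(t),v(s)\in\mg$ are the left translates of $X(t),V(s)$ to the identity, then
$$v'-x'+[x,v]=[x-X,\,v-V].$$
The left side vanishes identically exactly when the triple is good, and the right side exactly when the brackets in Theorem~\ref{classify} vanish.

The use of the curves $x$ and $v$ comes from~\cite{MT}. So do Equations~\eqref{E:solve} and~\eqref{E:first} below, which appear in equivalent forms as (5.4) and (6.3) there; we read them directly off the Jacobi equation. The computation~\eqref{E:defect} is the classical one behind the integration of the Maurer--Cartan equation (see~\cite[Chapter 3]{Sh}), and is a differential version of the non-abelian Stokes formula (see~\cite{Br}). Our contribution is to apply it to good triples and to observe the factorization above. No result of~\cite{MT} is assumed.

Since nothing has to be diagonalized, compactness turns out to be irrelevant. Definition~\ref{D:good} makes sense for any complete torsion-free connection, and in the last section we record:

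\begin{prop}\label{general}
Theorem~\ref{classify} holds for every Lie group, equipped with the connection given on left-invariant fields by $\nabla_YZ=\frac12[Y,Z]$.
\end{prop}

\section{Jacobi fields in a compact Lie group}\label{S:jacobi}
In this section, we derive the factorization from the Jacobi equation. Let $G$, $X$, $V$, $\mA$, $B$ and $\overline B$ be as in Theorem~\ref{classify}. Every compact Lie group is isomorphic to a group of matrices~\cite[Section III.4]{BD}, so we may use matrix notation. The only geometric facts we need are the standard formulas for a bi-invariant metric~\cite[Chapter 3]{CE}: for $g\in G$ and for $Y,Z\in\mg$, regarded as left-invariant fields,
\begin{equation}\label{E:standard}
\nabla_YZ=\tfrac12[Y,Z],\qquad R(Z,Y)Y=-\tfrac14\ad_Y^2Z,\qquad \exp_g(gY)=ge^Y.
\end{equation}
Define curves $v$ and $x$ in $\mg$ by
$$V(s)=e^{sX}v(s),\qquad X(t)=e^{tV}x(t),$$
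so that $v(0)=V$ and $x(0)=X$. Throughout, $v$ is a function of $s$ alone, $x$ is a function of $t$ alone, and primes denote ordinary derivatives.

\begin{lem}\label{L:jacobi}
For any triple $\{X,V,\mA\}$, good or not, and for all $s,t\in\R$,
\begin{gather}
v'(s)=-e^{-s\ad_X}B,\qquad x'(t)=-e^{-t\ad_V}\overline B,\label{E:solve}\\
v'-x'+[x,v]=[x-X,\,v-V].\label{E:factor}
\end{gather}
\end{lem}

\begin{proof}
By~\eqref{E:standard}, covariant differentiation along $e^{sX}$ acts on $v$ as $\frac{d}{ds}+\frac12\ad_X$. Hence $v'(0)=\mA-\frac12[X,V]=-B$, and the Jacobi equation reads
$$0=\left(\tfrac{d}{ds}+\tfrac12\ad_X\right)^2v-\tfrac14\ad_X^2v=v''+[X,v'].$$
In the same way, $x'(0)=-\overline B$ and $x''+[V,x']=0$. Solving these linear equations for $v'$ and $x'$ gives~\eqref{E:solve}. Integrating them from $0$ instead gives
\begin{equation}\label{E:first}
v'+[X,v]=\mA+\tfrac12[X,V],\qquad x'+[V,x]=\mA-\tfrac12[X,V].
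\end{equation}
By subtraction, $v'-x'=[X,V]-[X,v]-[x,V]$. Adding $[x,v]$ to both sides yields~\eqref{E:factor}.
\end{proof}

\section{The characterization of good triples in a compact Lie group}\label{S:proof}
We now prove both directions of Theorem~\ref{classify} together.

\begin{proof}[Proof of Theorem~\ref{classify}]
Let $f(s,t)=\exp(tV(s))=e^{sX}e^{tv(s)}$, and denote partial derivatives by subscripts. The triple is good if and only if $f(s,t)=e^{tV}e^{sx(t)}$ for all $s,t$. Since $f(0,t)=e^{tV}$, this is equivalent to the differential equation $f_s=fx$, that is, to the vanishing of
$$E:=(f_s-fx)f^{-1}.$$
We have $E(s,0)=0$, because $f(s,0)=e^{sX}$ and $x(0)=X$. Thus the triple is good if and only if $E_t\equiv0$.

From $f_t=fv$ we get $f_{st}=f_sv+fv'$ and $(f^{-1})_t=-vf^{-1}$. The product rule therefore gives
\begin{equation}\label{E:defect}
\begin{aligned}
E_t&=(f_sv+fv'-fvx-fx')f^{-1}-(f_s-fx)vf^{-1}\\
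&=f\,\bigl(v'-x'+[x,v]\bigr)\,f^{-1}.
\end{aligned}
\end{equation}
By~\eqref{E:factor}, the triple is good if and only if $[x(t)-X,\,v(s)-V]\equiv0$. This bracket is zero on both coordinate axes, so it vanishes identically if and only if its mixed partial derivative does. By~\eqref{E:solve}, that derivative is the everywhere convergent power series
$$[x'(t),v'(s)]=\sum_{n,m\geq0}\frac{(-s)^n(-t)^m}{n!\,m!}\,[\ad_V^m\overline B,\ad_X^nB],$$
which vanishes identically if and only if each of its coefficients is zero.
\end{proof}

\section{Good triples in arbitrary Lie groups}
In this section, we check that neither the metric nor the matrix notation was essential.

\begin{proof}[Proof of Proposition~\ref{general}]
The first formula of~\eqref{E:standard} now holds by definition. It gives $\nabla_YY=0$, which implies the third, and also
$$R(Z,Y)Y=-\nabla_Y\nabla_ZY-\nabla_{[Z,Y]}Y=\tfrac14\ad_Y^2Z-\tfrac12\ad_Y^2Z,$$
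which is the second. So Lemma~\ref{L:jacobi} remains valid, with $gY$ read as $dL_gY$.

Define $f$ as in Section~\ref{S:proof}, and set $y=dL_{f^{-1}}f_s$ and $E=\Ad_f(y-x)$. The curve $s\mapsto e^{tV}e^{sx(t)}$ is the integral curve of the left-invariant field $x(t)$ starting at $f(0,t)$. Hence the triple is good if and only if $E\equiv0$, and again $E(s,0)=0$. Since $dL_{f^{-1}}f_t=v$, we have $(\Ad_f)_t=\Ad_f\circ\ad_v$, and the Maurer--Cartan equation for $f$ reads $y_t=v'+[y,v]$. Therefore
$$E_t=\Ad_f\bigl([v,y-x]+y_t-x'\bigr)=\Ad_f\bigl(v'-x'+[x,v]\bigr).$$
This is~\eqref{E:defect}, and the rest of the proof is unchanged.
\end{proof}

\end{document}
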